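# Exact constraints on electrostatic calibrations for Casimir force measurements with electrodes of arbitrary shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive an exact inequality connecting three quantities met in Casimir experiments: the exponent of the electrostatic calibration, the distance dependence of the minimizing potential, and the electrostatic signal that survives compensation. It holds for a conductor of arbitrary shape and patch pattern facing a plane, without the proximity force approximation, and its constant is optimal for every shape. For frequency shifts it reads $V_r^2\ge 4(\ell V_0')^2/[q(3-q)]$, up to explicit corrections from the surface slope and from patches on the plane. Here $q$ and $\ell$ are the locally fitted exponent and distance, $V_0'$ is the slope of the minimizing potential, and $V_r$ is the bias voltage equivalent to the residual. We also bound the true gap from above without knowing the shape. Applied to published cylinder-plane fits, this bound gives gaps well below those obtained with the ideal exponent. At 3 μm, a slope of 1 mV/μm implies a background of at least about half the ideal Casimir signal.

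## I. Introduction

Measurements of the Casimir force [1] rely on electrostatics to fix the force scale, the absolute distance, and the compensating voltage. Wei, Dalvit, Lombardo, Mazzitelli, and Onofrio [2] found that all three are problematic in the cylinder-plane geometry. Their frequency shifts scaled with an exponent between 0.9 and 1.3 instead of 2.5, the inferred gap changed by up to an order of magnitude with the fitting function, and the minimizing potential $V_0$ depended on distance. Related effects occur with spheres [3,4].

Anomalous exponents have been studied by assuming a shape and computing its calibration curve. Examples are deformed lenses [2,5] and electrodes with edges [6]. Within the proximity force approximation (PFA), Krüger *et al.* [7] related the exponent to the distribution of surface heights.

The variation of $V_0$ is attributed to patch potentials [8]. A lumped-circuit formula for the associated residual force [9] was superseded by a two-parameter fitting function, which its authors describe as heuristic [10]. The closest work to ours is that of Behunin *et al.* [11], who solved the sphere-plane problem exactly and argued that compensation leaves a nonzero force. Evaluating that force requires maps of both surfaces. Later treatments use derivative expansions [12], Kelvin probe images [13], or finite elements [14], and also need the shape and the patches, or their statistics, as input. We know of no earlier exact bound on the residual in terms of the calibration data.

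In this paper we derive such a bound and show that it is optimal. The two anomalies of Ref. [2] enter it together: the exponent determines how large a residual must accompany a given variation of $V_0$. Our tool is the Riccati equation for the Dirichlet-to-Neumann operator, known from invariant embedding [15]. The final step is the Cauchy-Schwarz argument familiar from the Cramér-Rao inequality [16]. No new measurements or simulations are reported.

Section II sets up the geometry and obtains the dependence of the field on separation. Section III contains the main inequality, the proof of its optimality, and bounds on its correction terms. In Sec. IV we discuss the anomalous exponent and the absolute distance. Section V treats parallel plates, and Sec. VI the consequences for Casimir force measurements.

## II. Arbitrary electrode facing a plane: geometrical considerations

We consider a rigid curved electrode with smooth surface $\Sigma$ and lowest point at $z=0$. A vacuum gap separates it from a flat electrode at $z=-d$. To keep integrals finite, the transverse coordinate $\mathbf x$ ranges over a periodic cell of arbitrary size, closed from above by $\Sigma$.

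The potential is $V+w$ on $\Sigma$ and $v(\mathbf x)$ on the plane. Here $V$ is the bias, $w$ is any bounded patch pattern, and $v$ is smooth. Neither pattern depends on $V$, $d$, or time. Primes denote derivatives with respect to $d$.

Let $S_2$ be the attractive force and $S_3=-S_2'$ its gradient. The index is the exponent of the signal for parallel plates. A resonator measures $\Delta\nu^2=-S_3/4\pi^2m_{\rm eff}$. Each signal is a parabola in the bias,

$$
S_n=K(d)\left[(V-V_0(d))^2+V_r^2(d)\right], \tag{1}
$$

where $K$, $V_0$, and $V_r^2$ depend on which signal is used. The calibration gives $V_0$, and $K$ up to a constant factor. The term $KV_r^2$ is the electrostatic residual, which adds to the Casimir signal. We do not assume that it is positive.

A local fit of $K$ by a power law with free amplitude, offset, and exponent returns an exponent $q$ and a distance $\ell$, defined by $K'/K=-q/\ell$ and $K''/K=q(q+1)/\ell^2$. The relevant combination will be

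$$
D_n\equiv\frac{n}{n+1}\frac{K''}{K}-\left(\frac{K'}{K}\right)^2=\frac{q(n-q)}{(n+1)\,\ell^2}. \tag{2}
$$

It requires neither the effective mass nor the absolute distance.

We write $\langle f_1,f_2\rangle=\int f_1f_2\,d^2x$, with norm $\|\cdot\|$, and $k=(-\nabla^2)^{1/2}$, where $\nabla$ is the transverse gradient. Let $\chi$ be the harmonic function equal to $f$ on the plane and to zero on $\Sigma$. The Dirichlet-to-Neumann operator is defined by $Nf=-\partial_z\chi|_{z=-d}$. It is self-adjoint and positive, and $\langle f,Nf\rangle$ is the minimum of the Dirichlet integral with these boundary values. Extending $\chi$ by zero gives a trial function for the empty half-space, so

$$
N\ge k. \tag{3}
$$

For the actual potential $\phi$, let $E=\partial_z\phi|_{z=-d}$. By superposition $E=E_0-Nv$, where $E_0$ is the value for a grounded plane. To see that these quantities are regular, fix a smaller separation $d_*$ and put $b=d-d_*$. Matching Fourier modes at $z=-d_*$ gives

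$$
E=\frac{k}{\sinh kb}\,[N(d_*)+k\coth kb]^{-1}\left[E_0(d_*)+\frac{k}{\sinh kb}\,v\right]-k\coth (kb)\,v. \tag{4}
$$

Thus $E_0$ is smooth, $N-k$ is a smoothing operator, and both depend smoothly on $d$. All operator products below therefore act on smooth functions.

Now hold a harmonic function fixed, and let $f$ be its value on a plane that moves within the gap. Its $z$ derivative on that plane is $E_0-Nf$. Hence $f'=-(E_0-Nf)$, while Laplace's equation gives $(E_0-Nf)'=-k^2f$. Together these imply

$$
(N'+N^2-k^2)f=E_0'+NE_0 .
$$

Since $f$ is arbitrary at any given $d$, both sides vanish. Returning to fixed patterns $v$ and $w$, we obtain

$$
N'=k^2-N^2,\qquad E'=-NE-k^2v. \tag{5}
$$

Let $e=\partial E/\partial V$ be the field per unit bias, and let $g=Ne$. Both depend only on the geometry, and they obey

$$
e'=-g,\qquad g'=k^2e-2Ng. \tag{6}
$$

The Maxwell stress on the plane, and its derivative computed from Eq. (5), give

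$$
S_2=\frac{\epsilon_0}{2}\left(\|E\|^2-\|kv\|^2\right),\qquad
S_3=\epsilon_0\left(\langle E,NE\rangle+\langle E,k^2v\rangle\right). \tag{7}
$$

## III. Electrostatic calibrations and a lower bound on the residuals

Our main result is that, for $n=2,3$ and at every separation,

$$
\boxed{\;|V_0'|\le\left[\left(D_n+\frac{4\zeta_n}{n+1}\right)\left(V_r^2+\Gamma_n^2\right)\right]^{1/2}+\zeta_n^{1/2}\,\Gamma_n\;} \tag{8}
$$

with both factors in the square brackets nonnegative. The quantities

$$
\zeta_2=\frac{\|ke\|^2}{\|e\|^2},\qquad \zeta_3=\frac{\langle k^2e,N^{-1}k^2e\rangle}{\langle e,Ne\rangle} \tag{9}
$$

are geometrical, and are small for gently sloped electrodes (Sec. III B). The voltages defined by

$$
\Gamma_2^2=\frac{\|kv\|^2}{\|e\|^2},\qquad \Gamma_3^2=\frac{\langle k^2v,N^{-1}k^2v\rangle}{4\langle e,Ne\rangle} \tag{10}
$$

involve only derivatives of the pattern on the plane (Sec. III C). For an equipotential plane Eq. (8) becomes

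$$
(V_0')^2\le\left[\frac{q(n-q)}{(n+1)\ell^2}+\frac{4\zeta_n}{n+1}\right]V_r^2, \tag{11}
$$

and the constant is the best possible for every shape and separation.

### A. Derivation and optimality

Both signals can be treated with one argument, using the inner product $(\cdot,\cdot)$ and the functions $p$, $r$, $y$ of Table I. We denote the associated norm by $|\cdot|$.

**Table I.** Quantities used in the derivation of Eq. (8).

| Signal | $(f_1,f_2)$ | $c$ | $p$ | $r$ | $y$ |
|---|---|---|---|---|---|
| Force, $n=2$ | $\langle f_1,f_2\rangle$ | $\epsilon_0/2$ | $kv$ | $ke$ | $2g$ |
| Gradient, $n=3$ | $\langle f_1,Nf_2\rangle$ | $\epsilon_0$ | $\frac12N^{-1}k^2v$ | $N^{-1}k^2e$ | $3g-r$ |

Set $X=E$ for $n=2$ and $X=E+p$ for $n=3$. In both cases Eq. (7) reads $S_n=c(|X|^2-|p|^2)$, and $\partial X/\partial V=e$. Therefore

$$
K=c|e|^2,\qquad (e,X)=|e|^2(V-V_0),\qquad \zeta_n=\frac{|r|^2}{|e|^2},\qquad \Gamma_n=\frac{|p|}{|e|}. \tag{12}
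$$

At $V=V_0$ the function $X$ is orthogonal to $e$, and $|X|^2=|e|^2(V_r^2+\Gamma_n^2)$.

We first differentiate $(e,X)$ at fixed $V$, using Eqs. (5) and (6). For $n=2$,

$$
\langle e,E\rangle'=-2\langle g,E\rangle-\langle ke,kv\rangle .
$$

For $n=3$ we have $(e,X)=\langle g,E\rangle+\frac12\langle e,k^2v\rangle$, whose derivative is

$$
\langle k^2e-3Ng,E\rangle-\tfrac32\langle g,k^2v\rangle=-(y,X-p)-3(g,p).
$$

Both expressions equal $-(y,X)-(r,p)$. Setting $V=V_0$ after differentiating, we find

$$
|e|^2\,V_0'=(y_\perp,X)+(r,p), \tag{13}
$$

where $y_\perp$ is the component of $y$ orthogonal to $e$.

We next express $|y_\perp|$ through the calibration curve. For $n=2$, Eq. (6) gives

$$
K'/c=-2\langle e,g\rangle,\qquad K''/c=6|g|^2-2|r|^2. \tag{14}
$$

For $n=3$, starting from $K/c=\langle e,g\rangle$, it gives

$$
K'/c=\|ke\|^2-3\|g\|^2,\qquad K''/c=12|g|^2-8(g,r). \tag{15}
$$

In both cases $K'/c=-(y,e)$. Expanding $|y|^2$ shows that, again in both cases,

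$$
|y|^2=\frac{n}{n+1}\frac{K''}{c}+\frac{4}{n+1}|r|^2 .
$$

For $n=3$ the cross term $(g,r)$, whose sign is unknown, is absorbed exactly into $K''$. It follows that

$$
\frac{|y_\perp|^2}{|e|^2}=D_n+\frac{4\zeta_n}{n+1}. \tag{16}
$$

Applying the Cauchy-Schwarz inequality to each term of Eq. (13) proves Eq. (8).

For constant $v$, equality holds when $X$ is proportional to $y_\perp$. To prove optimality it is thus enough to show that the fields produced on a grounded plane by smooth patterns $w$ are dense in the norm $|\cdot|$. This is a Sobolev norm, by Eq. (4).

Suppose that a distribution $f$ on the plane annihilates all these fields. Let $\chi$ be its harmonic extension vanishing on $\Sigma$, which is smooth away from the plane. Green's reciprocity gives $\int_\Sigma w\,\partial_\nu\chi=0$ for all $w$, where $\partial_\nu$ is the normal derivative. Both $\chi$ and $\partial_\nu\chi$ then vanish on $\Sigma$. Unique continuation gives $\chi=0$, and so $f=0$. The fields are therefore dense, and Eq. (11) can be approached arbitrarily closely.

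### B. Size of the geometrical correction

*Ideal cylinder.* The algebra above also applies, per unit length, to an isolated cylinder of radius $a$ over an infinite plane, since all the integrals converge. With $\cosh\xi=1+d/a$ and $\Delta=a\sinh\xi$, the classical solution [17] is

$$
e=\frac{2\Delta}{\xi(x^2+\Delta^2)} .
$$

Its Fourier transform is proportional to $\exp(-k\Delta)$. Hence

$$
\zeta_2=\frac1{2\Delta^2},\qquad \frac{\langle e,k^3e\rangle}{\|e\|^2}=\frac{3}{4\Delta^3},\qquad \frac{\langle e,Ne\rangle}{\|e\|^2}=\frac{2/\xi+\coth\xi}{2\Delta},
$$

where the last relation follows from Eq. (14) and $\|e\|^2=2\pi/\xi^2\Delta$. Equation (3) and $\coth\xi\ge1/\xi$ give $\zeta_3\le\xi/2\Delta^2$. Since $\xi^2\le2d/a$ and $\Delta^2\ge2ad$,

$$
\zeta_2d^2\le\frac{d}{4a},\qquad \zeta_3d^2\le\left(\frac{d}{2a}\right)^{3/2}. \tag{17}
$$

For the parameters of Ref. [2], $a=12$ mm and $d<22$ μm, we have $\zeta_3d^2<3\times10^{-5}$, to be compared with $D_3d^2\simeq5/16$.

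This example also checks Eq. (16). Differentiating $K\propto1/\xi^2\Delta$ gives $D_2=(\coth^2\xi-\frac23)/\Delta^2$, so that $D_2+\frac43\zeta_2=\coth^2\xi/\Delta^2$. The same value follows directly from the Fourier transform of $y=-2e'$. With an equipotential plane, the optimal force bound is therefore $V_r\ge|V_0'|\,d(2a+d)/(a+d)$ at any $d/a$.

*Unknown shape of bounded slope.* Let $\Sigma$ be a graph $z=h(\mathbf x)$ with $|\nabla h|\le s$, and let $H=d+h$ be the local gap. With $\sigma=\min(s,1)$ and $t=5s\sqrt{1+s^2}$, we claim that

$$
\zeta_2\le\frac{\sigma^2}{6-2\sigma^2}\frac{K''}{K},\qquad
\zeta_3\le\frac{t^2}{12-8t}\frac{K''}{K}, \tag{18}
$$

the second inequality holding for $t<3/2$. Together with Eq. (11), these bound the residual using only calibration data and a limit on the slope.

Let $\phi_0$ be the potential at unit bias without patches. Let $\psi$ be harmonic, zero on the plane, and equal to $\partial_z\phi_0\ge0$ on $\Sigma$. The function $\partial_z\phi_0-\psi$ equals $e$ on the plane and vanishes on $\Sigma$. Since $\partial_z^2\phi_0=0$ on the plane, we have $g=\partial_z\psi$ there.

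Each component of $\nabla\phi_0$ is harmonic and vanishes on the plane, and on $\Sigma$ we have $\nabla\phi_0=-\nabla h\,\partial_z\phi_0$. The maximum principle gives

$$
|\nabla\phi_0|\le s\psi\ \text{ in the gap},\qquad |\nabla e|\le sg\ \text{ on the plane}. \tag{19}
$$

Moreover, raising a graph enlarges the gap region and lowers the minimum of the Dirichlet integral. Thus $N'\le0$, or by Eq. (5),

$$
N^2\ge k^2. \tag{20}
$$

Equations (19) and (20) give $\|ke\|\le\sigma\|g\|$. Inserting this in Eq. (14) proves the first inequality in Eq. (18).

For the second, take a point of the plane as origin. The half-ball of radius $\rho=H/\sqrt{1+s^2}$ about it lies in the gap. For a harmonic function $\chi$ vanishing on the plane, odd reflection and Poisson's formula give

$$
\partial_z\chi(\mathbf x)=\frac{3}{2\pi\rho}\int\frac{(\rho^2-|\mathbf x|^2)\,Y_z}{|\mathbf x-\mathbf Y|^5}\,\chi(\mathbf Y)\,dS,
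$$

where $\mathbf Y$ runs over the hemisphere. At $\mathbf x=0$ the transverse gradient of this positive kernel has modulus at most $5/\rho$ times the kernel. We apply the formula to the components of $\nabla\phi_0$, take the divergence, and compare with the formula for $\psi$. By Eq. (19),

$$
|\nabla^2e|\le 5sg/\rho=tg/H .
$$

Dropping the transverse derivatives from the Dirichlet integral gives $N\ge1/H$, and hence $N^{-1}\le H$. Consequently

$$
|r|^2\le\int H(\nabla^2e)^2\,d^2x\le t^2\int\frac{g^2}{H}\,d^2x\le t^2|g|^2 .
$$

Equation (15) now gives $K''/c\ge(12-8t)|g|^2$, which completes the proof.

*No limit on the slope.* Two bounds hold for any graph, however steep, facing an equipotential plane. For the force, $\sigma=1$ in Eq. (18) gives

$$
(V_0')^2\le(\ln K)''\,V_r^2 . \tag{21}
$$

For the gradient, Eqs. (5) and (20) give $-S_3'=\epsilon_0(3\|NE\|^2-\|kE\|^2)\ge0$ for all $V$. The discriminant of this quadratic in $V$ implies $-(KV_r^2)'\ge(KV_0')^2/|K'|$. Since $V_r^2\ge0$, integration up to any $d_1>d$ yields

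$$
K(d)V_r^2(d)\ge\int_d^{d_1}\frac{[K(\tau)V_0'(\tau)]^2}{|K'(\tau)|}\,d\tau . \tag{22}
$$

### C. Patches on the flat electrode

The term $\Gamma_n$ cannot be omitted. For parallel plates carrying the same pattern $v=w\propto\cos\kappa x$, Eq. (7) gives the compensated force $-\frac12\epsilon_0\kappa^2\|v\|^2/\cosh^2(\kappa d/2)$, which is repulsive.

For a graph, $N^{-1}\le H$ gives

$$
\Gamma_2^2=\frac{\epsilon_0}{2K}\int|\nabla v|^2d^2x,\qquad \Gamma_3^2\le\frac{\epsilon_0}{4K}\int H(\nabla^2v)^2d^2x. \tag{23}
$$

For patches of size $\Lambda$, these integrands carry factors $(H/\Lambda)^2$ and $(H/\Lambda)^4$ relative to the corresponding patch signals. They are small for the large-scale variations to which the distance dependence of $V_0$ is attributed [10,11].

Small grains on the plane can be included statistically, as is customary [8,10]. Add to $v$ a random field with zero mean and any translation-invariant covariance. Cross terms average to zero, so the mean parabola has the same $K$ and $V_0$ as before.

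For a normalized plane wave of wave number $\kappa$, let $m_j$ be the expectation value of $N^j$. By Eq. (7), this mode contributes in proportion to $m_2-\kappa^2$ to the force and to $m_3-\kappa^2m_1$ to the gradient. Both are nonnegative, because $m_j\ge m_1^j$ by Jensen's inequality and $m_1\ge\kappa$ by Eq. (3). The random component thus only increases $V_r^2$. Equation (8) holds for the mean parabola with $\Gamma_n$ computed from the nonrandom part of $v$ alone.

## IV. Implications of the anomalous exponent

### A. Absolute distance

An anomalous exponent shows that the fitted offset is unreliable, but the calibration still limits the true gap. Rescale the slab $-d<z<0$ to unit thickness. Then

$$
d\,\langle f,Nf\rangle=\min\,(B_0+dB_1+d^2B_2),
$$

where the $B_j$ are nonnegative and independent of $d$. Here $B_0$ and $B_2$ are the vertical and transverse Dirichlet integrals in the rescaled slab, and $B_1$ is the integral above it. Hence $dN$ is nondecreasing in $d$, and Eq. (5) gives $N^2-k^2\le N/d$. Applied to $e$, this reads

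$$
\|g\|^2-\|ke\|^2\le\langle e,g\rangle/d .
$$

For $s<1$, Eq. (19) gives $\|ke\|^2\le s^2(\|g\|^2-\|ke\|^2)/(1-s^2)$. Substituting both relations in Eq. (15), we obtain for gradient calibrations

$$
d\le\frac{3-s^2}{1-s^2}\,\frac{K}{|K'|}=\frac{3-s^2}{1-s^2}\,\frac{\ell}{q}. \tag{24}
$$

Parallel plates attain equality. The only property of the shape used is $\|\nabla e\|\le s\|g\|$.

Table II evaluates Eq. (24) with the free-exponent fits of Ref. [2]. The distances obtained with exponent 2.5 exceed the bound in every run, for any $s\le0.8$. This comparison assumes that those fits reproduce $K/|K'|$ at the closest point. Their reduced $\chi^2$ lies between 5 and 42, so the numbers are indicative.

**Table II.** Upper bounds on the smallest gap. The first three rows are from Ref. [2], and lengths are in nm.

| | Run 1 | Run 2 | Run 3 | Run 4 | Run 5 |
|---|---|---|---|---|---|
| Free exponent $q$ | 1.30 | 0.97 | 0.93 | 1.00 | 0.94 |
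| Distance $\ell$, free exponent | 116 | 43 | 33 | 42 | 34 |
| Distance, exponent 2.5 | 590 | 504 | 491 | 464 | 477 |
| Eq. (24), $s\to0$ | 268 | 133 | 106 | 126 | 109 |
| Eq. (24), $s=0.5$ | 327 | 163 | 130 | 154 | 133 |

### B. Geometrical deformations

Equations (16) and (18) imply $q\le n+O(s^2)$, so a gently sloped conductor cannot give an exponent much larger than that of parallel plates. Small exponents are allowed. In the PFA, $K\propto\int H^{-n}d^2x$, and

$$
D_n=n^2\,{\rm Var}(1/H), \tag{25}
$$

with the variance taken in the weight $H^{-n}$. The exponent thus measures the spread of the local gaps that contribute to the signal.

If the area lying below height $h$ grows as $h^\beta$, with $0<\beta<n$, then $q=n-\beta$ [7]. For $n=3$ the ideal cylinder has $\beta=1/2$. The triangular ridge considered in Ref. [2] has $\beta=1$, which is why it gave $q=2$. A cylinder of length $L$ tilted by $\theta$ has $q=3/2$ for $d\ll L\theta$, and the angular uncertainty quoted in Ref. [2] allows $L\theta=4$ μm. A shallow cone [18] or a corner has $q=1$. The published fits do not establish which defect, if any, was present.

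### C. Apparent additional forces

The function $K^{-2/5}$ is strictly concave wherever $KK''>\frac75K'^2$, that is, wherever $0<q<5/2$. A local fit with exponent 2.5 replaces this function by its tangent line. The tangent lies above the curve, so extrapolating the fit to shorter distances underestimates $K$. The difference appears as an attractive force proportional to $(V-V_0)^2$.

The slope of the tangent is proportional to the fitted $m_{\rm eff}^{2/5}$, so the fitted mass also grows on approach. Both effects were reported in Ref. [2]. They follow from $q<5/2$, and their occurrence is not independent evidence for a non-Coulombian force.

## V. Minimizing potential for parallel and nearly parallel plates

For parallel plates $e=1/d$ is uniform, so $\zeta_n=D_n=0$. Equation (8) then gives $V_0'=0$ for arbitrary patterns on both plates, in agreement with Ref. [10] and with the measurements of Ref. [2].

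The inequality also controls the approach to this limit. If a tilt spreads the gap uniformly between $\bar d(1-\alpha)$ and $\bar d(1+\alpha)$, Eq. (25) gives $D_3\simeq3\alpha^2/\bar d^{\,2}$ for small $\alpha$. Neglecting $\zeta_3$ and $\Gamma_3$,

$$
\bar d\,|V_0'|\le\sqrt3\,\alpha\,V_r ,
$$

whereas an ideal cylinder permits $d|V_0'|=0.56\,V_r$. A constant minimizing potential between well-aligned plates is therefore enforced by the geometry, and says nothing about the quality of the surfaces.

## VI. Consequences of a distance-dependent minimizing potential for Casimir force measurements

In this section we neglect $\zeta_n$ and $\Gamma_n$ and work in the PFA. For ideal mirrors the Casimir force is $(\pi^2\hbar c/240)\int H^{-4}d^2x$, while the force calibration has $K=(\epsilon_0/2)\int H^{-2}d^2x$. Differentiation shows that, for either signal and any shape,

$$
S_n^{\rm Cas}=\lambda^2K'',\qquad \lambda=\left(\frac{\pi^2\hbar c}{720\,\epsilon_0}\right)^{1/2}=7.0\ {\rm mV}\,\mu{\rm m}. \tag{26}
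$$

The equivalent Casimir voltage [19] is thus $\lambda\sqrt{q(q+1)}/\ell$, which contains the three cases tabulated in Ref. [2]. Combining Eqs. (8) and (26) gives

$$
\frac{KV_r^2}{S_n^{\rm Cas}}\ge\frac{n+1}{q^2(q+1)(n-q)}\left(\frac{\ell^2V_0'}{\lambda}\right)^2. \tag{27}
$$

For $n=3$ the denominator is below 12.4 for all $0<q<3$. The ratio is therefore at least $[\ell^2V_0'/(12.4\ {\rm mV}\,\mu{\rm m})]^2$, whatever the exponent.

Reference [2] reports variations of $V_0$ of the order of several millivolts over a few micrometers. At $\ell=3$ μm, a slope of 1 mV/μm caused by static patches implies a residual above 50% of the ideal Casimir signal. This exceeds the thermal correction of 10–20% quoted there. Table III gives the limits for the ideal shapes.

**Table III.** Smallest residual voltage, and largest slope compatible with a background of 1% of the ideal Casimir signal at 3 μm.

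| | Sphere, force | Sphere, gradient | Cylinder, force | Cylinder, gradient |
|---|---|---|---|---|
| $q$ | 1 | 2 | 3/2 | 5/2 |
| Minimum $V_r/\lvert \ell V_0'\rvert$ | $\sqrt3$ | $\sqrt2$ | 2 | $4/\sqrt5$ |
| Maximum slope (mV/μm) | 0.064 | 0.13 | 0.075 | 0.13 |

Within the PFA one can also determine what the entire curve $V_0(d)$ implies. Let $\bar u(h)$ be the mean of $v-w$ over the points at height $h$. Then $K$ is a generalized Stieltjes transform of the height distribution, and $KV_0$ is the same transform of its product with $\bar u$. This transform is injective, so exact data determine $\bar u$. Furthermore,

$$
V_r^2={\rm Var}(\bar u)+\overline{(v-w-\bar u)^2}, \tag{28}
$$

with both averages in the weight $H^{-n}$. The first term is fixed by the calibration and is the smallest compatible residual. The second does not affect $K$ or $V_0$, and can be made arbitrarily large, for instance by a pattern that is odd under a reflection symmetry of the electrode.

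As an example, consider the law $V_0=V_1\ln d+{\rm const}$ reported in Ref. [9], with $K\propto d^{-q}$. Scaling gives $\bar u=V_1\ln h+{\rm const}$. The weight is $h^{n-q-1}(d+h)^{-n}$, and differentiating the beta integral twice gives

$$
V_r^2\ge V_1^2\left[\psi_1(q)+\psi_1(n-q)\right], \tag{29}
$$

where $\psi_1$ is the trigamma function. The coefficient is $\pi^2/3$ for the force on a sphere and $\pi^2-40/9$ for the gradient on a cylinder. Equation (11), which uses the slope at only one distance, gives 3 and 16/5.

## VII. Conclusion

We have shown that the calibration anomalies reported for the cylinder-plane geometry are subject to exact relations that require no model of the surfaces. The assumptions are rigid electrodes, static patches, and a flat electrode without edges. Drifts and bending of the resonator must be excluded separately.

First, a distance-dependent minimizing potential forces a residual of known minimum size, Eq. (8). The optimal constant is given by the fitted exponent and distance, with a correction of second order in the surface slope.

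Second, the true gap obeys Eq. (24) whatever the exponent. The extra attraction and the growing effective mass seen in Ref. [2] are both implied by an exponent below 2.5.

Finally, the calibration bounds the residual only from below. Modeling $V_0(d)$, however accurately, is not sufficient to subtract the background. The limits in Table III are necessary conditions for a background below 1% at 3 μm, and they can be checked with data that an electrostatic calibration already provides.

## References

[1] H. B. G. Casimir, Proc. K. Ned. Akad. Wet. **51**, 793 (1948).

[2] Q. Wei, D. A. R. Dalvit, F. C. Lombardo, F. D. Mazzitelli, and R. Onofrio, Phys. Rev. A **81**, 052115 (2010); arXiv:1101.1476.

[3] W. J. Kim, M. Brown-Hayes, D. A. R. Dalvit, J. H. Brownell, and R. Onofrio, Phys. Rev. A **78**, 020101(R) (2008).

[4] S. de Man, K. Heeck, and D. Iannuzzi, Phys. Rev. A **79**, 024102 (2009).

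[5] R. S. Decca *et al.*, Phys. Rev. A **79**, 026101 (2009).

[6] Q. Wei and R. Onofrio, arXiv:1101.1480.

[7] M. Krüger, V. A. Golyk, G. Bimonte, and M. Kardar, EPL **104**, 41001 (2013); arXiv:1303.2499.

[8] C. C. Speake and C. Trenkel, Phys. Rev. Lett. **90**, 160403 (2003).

[9] S. K. Lamoreaux, arXiv:0808.0885.

[10] W. J. Kim, A. O. Sushkov, D. A. R. Dalvit, and S. K. Lamoreaux, Phys. Rev. A **81**, 022505 (2010); arXiv:0905.3421.

[11] R. O. Behunin, Y. Zeng, D. A. R. Dalvit, and S. Reynaud, Phys. Rev. A **86**, 052509 (2012); arXiv:1206.6034.

[12] C. D. Fosco, F. C. Lombardo, and F. D. Mazzitelli, Phys. Rev. A **88**, 062501 (2013); arXiv:1309.4401.

[13] R. O. Behunin *et al.*, Phys. Rev. A **90**, 062115 (2014); arXiv:1407.3741.

[14] M. H. J. de Jong and L. Mercier de Lépinay, arXiv:2408.16323.

[15] J. Henry and A. M. Ramos, Nonlinear Anal. **59**, 629 (2004).

[16] H. Cramér, *Mathematical Methods of Statistics* (Princeton University Press, Princeton, 1946).

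[17] W. R. Smythe, *Static and Dynamic Electricity* (McGraw-Hill, New York, 1968).

[18] S. Hudlet, M. Saint Jean, C. Guthmann, and J. Berger, Eur. Phys. J. B **2**, 5 (1998).

[19] R. Onofrio and G. Carugno, Phys. Lett. A **198**, 365 (1995).
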